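\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\operatorname{Id}}

\title[Non-compactness of weighted Sobolev-Lorentz embeddings]{A short quantitative analysis of optimal Sobolev-Lorentz embeddings with homogeneous weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gurka, Lang and Mihula proved that the optimal Sobolev-Lorentz embedding on a convex cone with a homogeneous weight is not strictly singular, and that its Bernstein numbers and its measure of non-compactness are equal to its norm. A short proof of this theorem, including the value of the norm, is given for the whole range of parameters. The upper bound is deduced from the isoperimetric inequality without symmetrization. All the lower bounds come from one explicit factorization of the identity on $\ell_q$ through the embedding. The factorization also determines all strict $s$-numbers, whether injective or not.
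\end{abstract}

\maketitle

\section{Introduction}

A Sobolev embedding into an optimal target space is typically not compact, and there are several ways to measure how far from compact it is. One can cover the image of the unit ball by finitely many balls, which leads to the measure of non-compactness. One can also look for large subspaces on which the embedding is bounded from below, which leads to the Bernstein numbers and to strict singularity (see Section~\ref{sec:prel} for the definitions).

For unweighted critical embeddings, the measure of non-compactness was shown to equal the norm in \cite{H,Bou,LMOP}. Lang and Mihula \cite{LM23} proved that the Bernstein numbers of $V_0^{m,p}(\Omega)\to L^{p^*,p}(\Omega)$ equal the norm as well. Strict singularity of other unweighted embeddings was investigated later in \cite{CLY,LM25}.

This paper is concerned with the weighted embedding
\begin{equation}\label{eq:emb}
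E\colon V^1L^{p,q}(\Sigma,\mu)\to L^{p^*,q}(\Sigma,\mu),\qquad 1\le q\le p<D,\quad p^*=\frac{Dp}{D-p},
\end{equation}
where $\Sigma\subseteq\R^d$ is an open convex cone, $\mu$ has an $\alpha$-homogeneous density whose $(1/\alpha)$-th power is concave, and $D=d+\alpha$. Gurka, Lang and Mihula found the norm of $E$ \cite[Theorem~3.3 and Remark~3.4]{GLM}. Their main result \cite[Theorem~4.3]{GLM} is that all Bernstein numbers of $E$ and its measure of non-compactness are equal to this norm, and that $E$ is not strictly singular. They first establish a P\'olya-Szeg\H{o} inequality and combine it with Hardy's inequality. They then produce almost extremal radial functions that are constant near the vertex, select a nested sequence of them by induction, and estimate the errors caused by the overlapping supports.

We prove the same theorem without any of these steps. The main tool is the observation that the $q$th power of a Lorentz norm dominates a family of weighted integrals (Lemma~\ref{lem:HL}), and we use it twice. With a weight made of the distribution function of $u$, it turns the isoperimetric inequality directly into the sharp Sobolev-Lorentz inequality for $u$. With a power of $|x|$ as the weight, it shows that averaging over disjoint annuli maps $L^{p^*,q}(\Sigma,\mu)$ into $\ell_q$. These averages invert $E$ on the span of explicit functions supported in the annuli. The sharpness of the constant and all the assertions about non-compactness then follow at once.

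The ingredients have the following origins. Passing from isoperimetric to Sobolev inequalities by the coarea formula goes back to Federer and Fleming and to Maz'ya (see \cite{Ma}). The way we finish this step, by H\"older's inequality and cancellation, imitates the classical proof of Hardy's inequality. Truncated powers of $|x|$ are the usual test functions for Hardy's inequality and for Alvino's inequality \cite{A}, the unweighted case of Theorem~\ref{thm:sob}. The estimate \eqref{eq:subadd} is also used in \cite{GLM}. Bounding $s$-numbers from below by factoring an identity is the idea behind Pietsch's isomorphism numbers \cite{P}. Edmunds, Lang and Mihula \cite{ELM} applied it to Sobolev embeddings on strip-like domains, with disjoint translates where we have disjoint dilates.

Besides textbook facts, we rely only on the isoperimetric inequality of Cabr\'e, Ros-Oton and Serra \cite{CRS}, on which \cite{GLM} also rests. It cannot be dispensed with, since the value of $\|E\|$ for $p=q=1$ implies it. No result of \cite{GLM} is used.

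Section~\ref{sec:prel} fixes the notation and states the facts that we quote. Section~\ref{sec:emb} contains the Sobolev-Lorentz inequality (Theorem~\ref{thm:sob}). In Section~\ref{sec:noncomp} we construct the factorization (Proposition~\ref{prop:fact}) and deduce the main result (Theorem~\ref{thm:main}).

\section{Preliminaries}\label{sec:prel}

\subsection*{The cone and the measure}
Let $\Sigma\subseteq\R^d$, $d\ge2$, be an open convex cone with vertex at the origin, and let $\alpha>0$. We fix a continuous function $w\colon\overline\Sigma\to[0,\infty)$, not identically zero, such that $w(tx)=t^\alpha w(x)$ for $t>0$ and $w^{1/\alpha}$ is concave in $\Sigma$. Concavity forces $w>0$ in $\Sigma$. With $B_R$ denoting the open ball of radius $R$ about the origin, we put
\[
\dd\mu=w\chi_\Sigma\dd x,\qquad D=d+\alpha,\qquad C_D=\mu(B_1),\qquad \kappa=DC_D^{1/D}.
\]
By homogeneity, $\mu(B_R)=C_DR^D$. The isoperimetric inequality \cite[Theorem~1.3]{CRS} will be needed only for bounded open sets $F\subseteq\R^d$ with smooth boundary, for which it reads
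\begin{equation}\label{eq:iso}
\kappa\,\mu(F)^{1-1/D}\le\int_{\Sigma\cap\partial F}w\dd\mathcal H^{d-1}.
\end{equation}

\subsection*{Lorentz spaces}
All functions are real-valued. The nonincreasing rearrangement of a measurable function $f$ on $\Sigma$ is
\[
f^*_\mu(t)=\inf\{\tau>0:\mu(\{|f|>\tau\})\le t\},\qquad t>0.
\]
The Hardy-Littlewood inequality \cite[Chapter~2, Theorem~2.2]{BS} states that $\int_\Sigma|fg|\dd\mu\le\int_0^\infty f^*_\mu g^*_\mu\dd t$. For $1\le q\le r<\infty$, the Lorentz space $L^{r,q}(\Sigma,\mu)$ is the Banach space whose norm is given by
\begin{equation}\label{eq:lor}
\|f\|_{r,q,\mu}^q=\int_0^\infty t^{q/r-1}f^*_\mu(t)^q\dd t=r\int_0^\infty\tau^{q-1}\mu(\{|f|>\tau\})^{q/r}\dd\tau.
\end{equation}
The last expression and the subadditivity of $s\mapsto s^{q/r}$ show that
\begin{equation}\label{eq:subadd}
\Big\|\sum_{j=1}^n f_j\Big\|_{r,q,\mu}^q\le\sum_{j=1}^n\|f_j\|_{r,q,\mu}^q
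\end{equation}
whenever $f_1,\dots,f_n$ are disjointly supported.

\subsection*{Sobolev-Lorentz spaces}
From now on,
\[
1\le q\le p<D,\qquad \frac1{p^*}=\frac1p-\frac1D,\qquad K=\frac{p^*}{\kappa}=\frac{p}{(D-p)\,C_D^{1/D}}.
\]
The space $V^1L^{p,q}(\Sigma,\mu)$ is the completion of $\mathcal C^1_c(\R^d)$ in the norm $\|\nabla u\|_{p,q,\mu}$, where functions that agree on $\Sigma$ are identified and $\nabla u$ is measured by its Euclidean length. No condition is imposed on $\partial\Sigma$.

\subsection*{Measures of non-compactness}
Let $T\colon X\to Y$ be a bounded linear operator between Banach spaces. Its \emph{(ball) measure of non-compactness} $\beta(T)$ is the infimum of those $\delta>0$ for which finitely many balls of radius $\delta$ in $Y$ cover the image of the closed unit ball of $X$. Its \emph{Bernstein numbers} are
\[
b_n(T)=\sup_{\substack{Z\subseteq X\\ \dim Z=n}}\ \inf_{\substack{x\in Z\\ \|x\|_X=1}}\|Tx\|_Y,\qquad n\in\N,
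\]
where $Z$ runs over linear subspaces. Neither $\beta(T)$ nor $b_n(T)$ exceeds $\|T\|$, and $T$ is called \emph{maximally non-compact} if $\beta(T)=\|T\|$. It is called \emph{strictly singular} if it is not bounded from below on any infinite-dimensional closed subspace of $X$.

Of the axioms of a \emph{strict $s$-number} (see \cite{P} or \cite[Section~2]{GLM}) we need only
\begin{equation}\label{eq:s}
s_n(T)\le\|T\|,\qquad s_n(PTA)\le\|P\|\,s_n(T)\,\|A\|,\qquad s_n(\Id_X)=1\ \text{ if }\dim X\ge n.
\end{equation}

\section{The Sobolev-Lorentz inequality}\label{sec:emb}

We begin with the lemma on which both halves of the proof depend.

\begin{lem}\label{lem:HL}
Let $q\le r<\infty$ and let $\Omega\subseteq\Sigma$ be measurable. Suppose that $\sigma\colon\Omega\to(0,\infty)$ is measurable and $\mu(\{x\in\Omega:\sigma(x)\le t\})\le t$ for all $t>0$. Then, for every measurable $f$,
\[
\int_\Omega|f|^q\sigma^{q/r-1}\dd\mu\le\|f\|_{r,q,\mu}^q.
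\]
\end{lem}

\begin{proof}
This is clear if $q=r$. If $q<r$, then $g=\sigma^{q/r-1}\chi_\Omega$ exceeds $t^{q/r-1}$ only where $\sigma<t$, that is, on a set of measure at most $t$. Hence $g^*_\mu(t)\le t^{q/r-1}$. Apply the Hardy-Littlewood inequality to $|f|^q$ and $g$.
\end{proof}

\begin{thm}\label{thm:sob}
Every $u\in\mathcal C^1_c(\R^d)$ satisfies
\begin{equation}\label{eq:sob}
\|u\|_{p^*,q,\mu}\le K\|\nabla u\|_{p,q,\mu}.
\end{equation}
Consequently, the inclusion extends to a bounded operator \eqref{eq:emb} with $\|E\|\le K$.
\end{thm}

\begin{proof}
Mollifications of $u$ have supports in a fixed ball and converge to $u$ uniformly, together with their gradients. We may therefore take $u\in\mathcal C_c^\infty(\R^d)$, and we may also suppose that $M=\sup_\Sigma|u|>0$. Put
\[
m(\tau)=\mu(\{|u|\ge\tau\})\in(0,\infty)\quad\text{for }0<\tau<M,
\]
and define $\sigma(x)=m(|u(x)|)$ on $\Omega=\{x\in\Sigma:0<|u(x)|<M\}$. The set $\{\sigma\le t\}$ lies in the union of those sets $\{|u|\ge\tau\}$ for which $m(\tau)\le t$. These are nested and have measure at most $t$, so their union has measure at most $t$. Thus Lemma~\ref{lem:HL} applies to $\sigma$.

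For a.e.\ $\tau\in(0,M)$, both $\tau$ and $-\tau$ are regular values of $u$, by Sard's theorem. For such $\tau$, the bounded open set $\{|u|>\tau\}$ has smooth boundary $\{|u|=\tau\}$ and measure $m(\tau)$. Using \eqref{eq:lor}, then \eqref{eq:iso}, and then the coarea formula, we get
\begin{align*}
\|u\|_{p^*,q,\mu}^q
&=p^*\int_0^M\tau^{q-1}m(\tau)^{q/p^*}\dd\tau\\
&\le K\int_0^M\tau^{q-1}m(\tau)^{q/p^*-1+1/D}\int_{\Sigma\cap\{|u|=\tau\}}w\dd\mathcal H^{d-1}\dd\tau\\
&=K\int_\Omega|u|^{q-1}\sigma^{q/p^*-1+1/D}\,|\nabla u|\dd\mu\\
&=K\int_\Omega\big(|u|\,\sigma^{1/p^*-1/q}\big)^{q-1}\big(|\nabla u|\,\sigma^{1/p-1/q}\big)\dd\mu,
\end{align*}
where the last line uses $1/D=1/p-1/p^*$. By H\"older's inequality (which is not needed if $q=1$) and Lemma~\ref{lem:HL} with $r=p^*$ and $r=p$, the last integral is at most $\|u\|_{p^*,q,\mu}^{q-1}\|\nabla u\|_{p,q,\mu}$. Since $0<\|u\|_{p^*,q,\mu}<\infty$, this proves \eqref{eq:sob}.
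\end{proof}

\section{The degree of non-compactness}\label{sec:noncomp}

The unit vectors of $\ell_q$ are denoted by $e_j$, $j\in\N$.

\begin{prop}\label{prop:fact}
For every $\lambda\in(0,K)$ there are linear operators $A\colon\ell_q\to V^1L^{p,q}(\Sigma,\mu)$ and $P\colon L^{p^*,q}(\Sigma,\mu)\to\ell_q$ such that
\[
PEA=\Id_{\ell_q},\qquad \|A\|\le1,\qquad \|P\|\le1/\lambda.
\]
\end{prop}

\begin{proof}
Let $\rho(x)=C_D|x|^D$. Then
\[
|\nabla\rho|=\kappa\rho^{1-1/D}\qquad\text{and}\qquad\mu(\{\rho\le t\})=t\quad\text{for }t>0,
\]
so $\rho$ carries $\mu$ to the Lebesgue measure on $(0,\infty)$. As $K/\lambda>1$, there is $\phi\in\mathcal C_c^\infty(\R)$, supported in $(0,1)$, with $\int\phi=1$ and $\|\phi\|_\infty<K/\lambda$. For a number $N>0$ to be chosen later and $j\in\N$, set
\[
t_j=e^{-jN},\qquad G_j=\{t_j<\rho<e^Nt_j\},\qquad v_j=\rho^{-1/p^*}\phi\Big(j+\frac{\log\rho}{N}\Big).
\]
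The annuli $G_j$ are pairwise disjoint, $v_j\in\mathcal C_c^\infty(G_j)$, and $\dd\mu/(N\rho)$ is a probability measure on each $G_j$. Define, for finitely supported sequences $a$ and for $f\in L^{p^*,q}(\Sigma,\mu)$,
\[
Aa=\sum_ja_jv_j,\qquad (Pf)_j=\int_{G_j}f\rho^{1/p^*}\,\frac{\dd\mu}{N\rho}.
\]

By Jensen's inequality and Lemma~\ref{lem:HL} with $\sigma=\rho$,
\begin{equation}\label{eq:P}
\|Pf\|_{\ell_q}^q\le\frac1N\int_\Sigma|f|^q\rho^{q/p^*-1}\dd\mu\le\frac1N\|f\|_{p^*,q,\mu}^q.
\end{equation}

To estimate $A$, we differentiate $v_j$ and obtain
\[
|\nabla v_j|\le\kappa\Big(\frac{\|\phi\|_\infty}{p^*}+\frac{\|\phi'\|_\infty}{N}\Big)\rho^{-1/p}\chi_{G_j}=c_N\,\rho^{-1/p}\chi_{G_j},
\]
where $c_N=\|\phi\|_\infty/K+\kappa\|\phi'\|_\infty/N$. The rearrangement of $\rho^{-1/p}\chi_{G_j}$ equals $(t_j+t)^{-1/p}$ for $t<(e^N-1)t_j$ and vanishes for larger $t$. After the substitution $t=t_js$,
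\[
\|\rho^{-1/p}\chi_{G_j}\|_{p,q,\mu}^q=\int_0^{e^N-1}\frac{s^{q/p-1}}{(1+s)^{q/p}}\dd s\le\int_0^1s^{q/p-1}\dd s+\int_1^{e^N}\frac{\dd s}{s}=\frac pq+N.
\]
Hence \eqref{eq:subadd} yields
\begin{equation}\label{eq:A}
\|\nabla(Aa)\|_{p,q,\mu}^q\le c_N^q\Big(\frac pq+N\Big)\|a\|_{\ell_q}^q,
\end{equation}
and $A$ extends to $\ell_q$ by density.

We have $(Pv_j)_i=0$ for $i\ne j$, while
\[
(Pv_j)_j=\int_{t_j}^{e^Nt_j}\phi\Big(j+\frac{\log t}{N}\Big)\frac{\dd t}{Nt}=\int_0^1\phi(s)\dd s=1.
\]
Thus $PEAe_j=e_j$ for all $j$, and so $PEA=\Id_{\ell_q}$. Finally, by \eqref{eq:P} and \eqref{eq:A},
\[
\|A\|\,\|P\|\le c_N\Big(1+\frac{p}{qN}\Big)^{1/q}\longrightarrow\frac{\|\phi\|_\infty}{K}<\frac1\lambda\qquad\text{as }N\to\infty.
\]
Choose $N$ so large that $\|A\|\,\|P\|\le1/\lambda$, and replace $A$ and $P$ by $A/\|A\|$ and $\|A\|P$.
\end{proof}

The main result can now be read off from the factorization.

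\begin{thm}\label{thm:main}
Let $1\le q\le p<D$ and let $E$ be the embedding \eqref{eq:emb}. Then
\[
b_n(E)=\beta(E)=\|E\|=\frac{p}{(D-p)\,\mu(B_1\cap\Sigma)^{1/D}}\qquad\text{for all }n\in\N.
\]
Thus $E$ is maximally non-compact. Moreover, $E$ is not strictly singular, and $s_n(E)=\|E\|$ for every strict $s$-number $s$ and all $n\in\N$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:sob}, the numbers $b_n(E)$, $\beta(E)$, $s_n(E)$ and $\|E\|$ are at most $K$. To prove the equalities, it suffices to show that each of them is at least $\lambda$, for an arbitrary $\lambda\in(0,K)$. Let $A$ and $P$ be as in Proposition~\ref{prop:fact}.

For $a\in\ell_q$ we have
\[
\lambda\|Aa\|\le\lambda\|a\|=\lambda\|PEAa\|\le\|EAa\|\le K\|Aa\|.
\]
Hence $A$ is an isomorphism of $\ell_q$ onto a closed subspace $Z$, and $\|Eu\|\ge\lambda\|u\|$ for all $u\in Z$. Since $Z$ is infinite-dimensional, $E$ is not strictly singular, and $\|E\|\ge b_n(E)\ge\lambda$ for all $n$.

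Next, suppose that the image of the closed unit ball under $E$ is covered by balls of radius $\delta$ with centers $g_1,\dots,g_l$. Each $EAe_j$ lies in one of these balls, so
\[
\frac\delta\lambda\ge\min_{k\le l}\|P(EAe_j-g_k)\|_{\ell_q}=\min_{k\le l}\|e_j-Pg_k\|_{\ell_q}\ge1-\max_{k\le l}|(Pg_k)_j|.
\]
The right-hand side tends to $1$ as $j\to\infty$, because $Pg_k\in\ell_q$. Therefore $\delta\ge\lambda$, and so $\beta(E)\ge\lambda$.

Lastly, \eqref{eq:s} gives $1=s_n(PEA)\le s_n(E)/\lambda$.
\end{proof}

\begin{rem}
The equality $s_n(E)=\|E\|$ was obtained in \cite[Remark~4.4]{GLM} for injective strict $s$-numbers. Theorem~\ref{thm:main} removes this restriction, and so it also covers the isomorphism numbers. As noted in the same remark, the entropy numbers of $E$ equal $\|E\|$ too, since they lie between $\beta(E)$ and $\|E\|$.

The annuli $G_j$ shrink to the vertex of $\Sigma$. Given $R>0$, we may discard the finitely many of them that are not contained in $B_R$. Theorem~\ref{thm:main} therefore remains true, with the same constant, for the restriction of $E$ to the closure of $\mathcal C^1_c(B_R)$.
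\end{rem}

\end{document}
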